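\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\W}{\mathscr W}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Pa}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\title{\LARGE\textbf{The Phase Transition for Circle Maps with Several Flat Spots}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider monotone circle maps with finitely many flat intervals, a critical exponent at each of their endpoints, and irrational rotation number. The geometry is bounded if and only if the orbits of the flat intervals are separated and an explicit spectral radius is smaller than one. For bounded combinatorics we determine the Hausdorff dimension of the non-wandering set up to a uniform factor. With one flat interval it vanishes linearly at the critical curve. With two flat intervals the critical curve depends on their relative position, and degenerate geometry no longer forces dimension zero.
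\end{abstract}

\section{Introduction}

Monotone circle maps with flat intervals arise as return maps of Cherry flows, and flows with several saddles lead to several flat intervals, see \cite{MSMM}. Near an endpoint of a flat interval the map is a power, whose order is called a critical exponent. The geometry is bounded if consecutive closest returns to a flat interval from one side are at comparable distances, and it is degenerate otherwise.

The metric theory has been developed for a single flat interval. When both exponents equal $\ell$ and the rotation number is of bounded type, the geometry is bounded exactly for $\ell>2$, see \cite{GJSTV,P1}. For general rotation numbers, \cite{P2} treats $\ell\le2$ and $\ell\ge3$. Maps with one exponent equal to one are studied in \cite{G}.

Our starting point is the theorem of Palmisano and Tangue \cite{PT} on Fibonacci maps with exponents $\ell^-,\ell^+\ge1$. Their critical curve $\Gamma$ has the equation $1/\ell^-+1/\ell^+=1$. They prove that the geometry is bounded above $\Gamma$. Below $\Gamma$ they prove degeneracy under an assumption on the initial scaling ratios, which they expect to be unnecessary. Tangue Ndawa \cite{T} proved degeneracy on $[1,2]^2$ for maps with negative Schwarzian derivative. He also proved boundedness on $[2,\infty)^2\setminus\{(2,2)\}$ for bounded type, and above a curve for continued fractions of period two.

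Here the map $f$ has any number $d$ of flat intervals $U_i$, with exponents $\ell_i^-$ on the left and $\ell_i^+$ on the right. The semiconjugacy to the rotation by $\rho$ sends $U_i$ to a point $\theta_i$, and we assume that these points have distinct orbits. Our class $\W$ contains all such $\mathcal C^3$ maps with exponents larger than one, for every irrational $\rho$. It also contains all $\mathcal C^2$ maps with exponents at least one and bounded combinatorics, and it covers the maps of \cite{PT}. See Subsection \ref{class} for the definitions.

The transition is decided by the following number. Cut the circle successively at the points $\theta_i+k\rho$, $k=1,2,\dots$. Whenever an arc is cut at a point of the orbit of $\theta_i$, multiply the weight of the left piece by $1/\ell_i^-$ and that of the right piece by $1/\ell_i^+$. Let $\Lambda$ be the maximal growth rate of the total weight per generation. It lies between the smallest and the largest of the numbers
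$$\sigma_i=1/\ell_i^-+1/\ell_i^+.$$

\paragraph{Theorem A.} For $f\in\W$ the following are equivalent.
\begin{itemize}
\item[-] The geometry of $f$ is bounded.
\item[-] The non-wandering set $K_f$ is uniformly perfect.
\item[-] The orbits of the $\theta_i$ are separated and $\Lambda<1$.
\end{itemize}

Separation is an arithmetic condition on the differences $\theta_i-\theta_j$, and it is empty for $d=1$. In that case $\Lambda=1/\ell^-+1/\ell^+$, which confirms the expectation of \cite{PT} and also settles the curve $\Gamma$ itself. Uniformly perfect sets have positive Hausdorff dimension \cite{JV}, so bounded geometry always gives $\dim_HK_f>0$.

For bounded combinatorics the weights give quantitative information in both phases. Let $W_n$ be the total weight obtained when each arc is cut until its length is at most $2^{-n}$, and put
\begin{equation}\label{MS}
M_n=\sum_{l=1}^n\frac{W_n}{W_l},\qquad \Sigma_n=M_1+\dots+M_n .
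\end{equation}

\paragraph{Theorem B.} If $f\in\W$ has bounded combinatorics, then
$$\dim_HK_f\asymp\liminf_{n\to\infty}\frac n{\Sigma_n}.$$
The constants depend only on $d$, on the combinatorial bound and on an upper bound for the exponents. In particular, for $d=1$,
$$\dim_HK_f\asymp\max\Big\{0,\,1-\frac1{\ell^-}-\frac1{\ell^+}\Big\}.$$

Thus the dimension is continuous across $\Gamma$ and vanishes there exactly to first order. A second flat interval brings new phenomena.

\paragraph{Theorem C.} Let $d=2$ and $\ell_i^-=\ell_i^+=\ell_i$.
\begin{itemize}
\item[-] If $\rho=\sqrt2-1$ and $\theta_2-\theta_1=1/\sqrt2$, the geometry is bounded if and only if $\ell_1\ell_2>4$.
\item[-] If $\rho=\sqrt2-1$ and $\theta_2-\theta_1=(\sqrt2-1)/2$, the geometry is bounded if and only if $1/\ell_1+1/\ell_2<1$.
\item[-] There are maps with bounded combinatorics, degenerate geometry and $\dim_HK_f>0$.
\end{itemize}

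The precise statements are Theorems \ref{main}, \ref{dimension}, \ref{two} and Corollary \ref{one}. We do not treat flat intervals on a common orbit. For unbounded combinatorics we do not treat exponents equal to one or maps that are only $\mathcal C^2$.

The proofs rest on a linear equation $m=T(m+\gamma)+e$ for the logarithms $m$ of all scaling ratios. The operator $T$ performs one cut, $\gamma\ge0$ comes from the Schwarzian derivative of the powers, and $e$ is summable. This equation is an exact form of the recursive inequalities of \cite{GJSTV,T} and of the affine recursion of \cite{PT}, and $T$ is analogous to Thurston's linear transformation \cite{DH}. We measure cross-ratios by the Liouville measure, see \cite{Bo}. The real bounds adapt the shortest interval argument and the cross-ratio inequality of \cite{S,GJSTV}. One step uses Widman's hole-filling device \cite{Wi}.

\paragraph{Standing notation.} The length of an arc $J$ is $|J|$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$. We fix an upper bound $L$ for the exponents. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $d$, $L$ and, for bounded combinatorics, the number $\beta$ of Definition \ref{comb}. They may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. Constants $c_f$, $C_f$, and the thresholds implicit in the words ``small'' and ``large'', may depend on $f$.

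\section{Class of Maps and Combinatorics}

In this section we define our maps and the two binary trees attached to them, one built from forward orbits and one from backward orbits.

\subsection{The maps}\label{class}

Let $f$ be a continuous non-decreasing circle map of degree one with irrational rotation number $\rho$. We assume that $f$ is constant, with value $v_i$, on each of $d\ge1$ disjoint non-degenerate closed intervals $U_i$, and that it has a positive, locally Lipschitz derivative elsewhere. On closed one-sided neighborhoods to the left $(-)$ and to the right $(+)$ of $U_i$ we require
\begin{equation}\label{power}
|f(x)-v_i|=\phi_i^\pm(x)^{\ell_i^\pm},\qquad \ell_i^\pm\ge1,
\end{equation}
where $\phi_i^\pm$ has a non-vanishing Lipschitz derivative. Let $R$ be the rotation by $\rho$, let $h$ be a monotone map of degree one with $h\circ f=R\circ h$, and put $\theta_i=h(U_i)$. We assume that the $\theta_i$ have distinct orbits under $R$.

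Let $q_n$ be the denominators of the convergents of $\rho$, and let $\delta_n=\|q_n\rho\|$. We use the following standard facts without comment. Any $q_{n+1}$ consecutive points of an orbit of $R$ are at mutual distance at least $\delta_n$, and they divide the circle into arcs shorter than $2\delta_n$. Any $2q_{n+1}$ consecutive points divide it into arcs of length at most $\delta_n$. Also $\delta_{n+2}<\delta_n/2$ and $q_{n+2}\ge2q_n$. An arc $J$ has \emph{level} $n$ if $\delta_{n+1}<|J|\le\delta_n$.

\begin{defin}\label{comb}
The orbits of the $\theta_i$ are \emph{separated} if there is $b$ such that
$$\|\theta_i-\theta_j+k\rho\|>\delta_{n+b}\qquad\text{for all } i\ne j,\ n\ge1,\ |k|\le q_n.$$
The combinatorics is \emph{bounded} if there is $\beta>0$ such that
$$\|\theta_i-\theta_j+k\rho\|\ge\frac\beta{|k|+1}\qquad\text{whenever }(i,k)\neq(j,0).$$
\end{defin}

Bounded combinatorics implies separation. It also implies that $\rho$ is of bounded type, so that $p$ consecutive points of an orbit are $C/p$-dense. For $d=1$ it just means that $\rho$ is of bounded type.

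\begin{defin}
The class $\W$ consists of the maps above which satisfy at least one of the following conditions.
\begin{itemize}
\item[(a)] The combinatorics is bounded.
\item[(b)] All exponents are larger than one, the $\phi_i^\pm$ have H\"older second derivatives, and $D^2f$ is locally H\"older outside the flat intervals.
\end{itemize}
The geometry of $f$ is \emph{bounded} if the ratios
$$\tau_{i,n}=\frac{\dist(U_i,f^{q_n}(U_i))}{\dist(U_i,f^{q_{n-2}}(U_i))}$$
are bounded away from zero, and \emph{degenerate} otherwise.
\end{defin}

\begin{rem}
The derivative of a map of \cite{PT} may jump at the critical value $v$ and at $f(v)$. Conjugation by a piecewise smooth homeomorphism with suitable breaks at these two points, and affine on both sides of them, removes the jumps and preserves \eqref{power}. The result satisfies (a). The coordinate $x_{2,n}$ of \cite{PT} is comparable to a power of one of the ratios $\tau$, and by the estimates there the renormalizations are bounded exactly when the geometry is.
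\end{rem}

\begin{rem}\label{exist}
All exponents and all combinatorial data occur. Fix the $U_i$ in the required cyclic order. On each complementary interval fix a smooth increasing profile with the required powers at its ends. For $s$ in the closed standard simplex, scale the $i$-th profile to have increment $s_i$, and add the unique constant giving rotation number $\rho$. This map, and hence its unique invariant measure, depends continuously on $s$. The masses of the complementary intervals define a continuous map of the simplex to itself. It preserves every face, so it is onto. These masses are the distances between consecutive $\theta_i$.
\end{rem}

We fix $r_0>0$ such that $10r_0$ is smaller than $1$ and than the distances between the $\theta_i$.

\subsection{Cells and weights}

The points $\theta_i+k\rho$ with $k\ge1$ are the \emph{cut points}. We call $k$ the time and $i$ the type, and we order the cut points lexicographically by $(k,i)$. A closed arc $J$ is divided into two \emph{children} by the first cut point in its interior. If this point has type $i$, the left child gets the factor $1/\ell_i^-$ and the right child gets $1/\ell_i^+$. Iterating, we obtain a binary tree of \emph{descendants} $I$ of $J$, with $J$ at depth $0$. The \emph{weight} $w(J,I)$ is the product of the factors along the path from $J$ to $I$.

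The first cut point opens the circle into an arc, the root. Its descendants are the \emph{cells}. Equivalently, a cell is an arc whose endpoints are cut points preceding all cut points of its interior. A cell contained in the interior of an arc $J$ is a descendant of $J$.

\begin{defin}
Let $Z_k(I)$ be the total weight of the descendants of $I$ at depth $k$, and let $Z_k$ be its supremum over all cells $I$. Since $Z_{j+k}\le Z_jZ_k$, we can define
$$\Lambda=\lim_{k\to\infty}Z_k^{1/k}.$$
Let $W_n(I)$ be the total weight of the maximal descendants of $I$ of length at most $2^{-n}$, and let $W_n$ be its value at the root.
\end{defin}

Only finitely many cells exceed a given length, so small cells suffice to compute $\Lambda$.

\begin{lem}\label{total}
$\Lambda<1$ if and only if $\sum_kZ_k(I)$ is bounded uniformly over small cells.
\end{lem}
\begin{proof}
One direction is clear. If the sums are bounded over small cells, they are bounded over all cells, say by $A$. Then $kZ_k(I)\le\sum_{j<k}Z_j(I)Z_{k-j}\le A^2$. Hence $Z_k<1$ for some $k$.
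\end{proof}

Let $I$ be a small cell, or a proper descendant of an arc shorter than $r_0$. If the cut which created $I$ has time $k$, we call $I^\flat=R^{-k}I$ the \emph{anchored copy} of $I$. One of its endpoints is some $\theta_i$, and its weighted tree is the translate of that of $I$.

\subsection{Holes and bridges}

Let $\Orb=\{\theta_i-k\rho:k\ge0\}$. The point $\xi=\theta_i-k\rho$ has \emph{age} $k$, and its \emph{hole} is the interval $G_\xi=f^{-k}(U_i)$. The non-wandering set $K_f$ is the complement of the interiors of the holes. If $J=[\xi,\eta]$ has its endpoints in $\Orb$, we write $\hat J$ for the closed interval between $G_\xi$ and $G_\eta$.

The points of age less than $k$ define a partition $\Pa_k$ of the circle. The arcs of these partitions are the \emph{bridges}. A small bridge \emph{splits} into two bridges at the point of least age in its interior. Let $\B$ be the set of \emph{anchored} bridges, those shorter than $r_0$ with an endpoint $\theta_i$. The anchored copy of a small cell lies in $\B$. Conversely, if $B\in\B$ and its other endpoint has age $k$, then $R^{k+1}B$ is a cell with anchored copy $B$.

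For $B',B\in\B$ let $Y(B',B)$ be the total weight of the descendants of $B'$ with anchored copy $B$, with $Y(B,B)=1$. An arc $J$ has \emph{scale} $n$ if $2^{-n-1}<|J|\le2^{-n}$.

\begin{lem}\label{bc}
Assume bounded combinatorics.
\begin{enumerate}
\item For a small cell $I$, the time of its later endpoint, the time of its cut, and the difference of these times are all comparable to $1/|I|$. Its children have lengths between $c|I|$ and $(1-c)|I|$. The same holds for small bridges, with ages in place of times. At most $C$ elements of $\B$ have a given large scale.
\item Let $l$ be large and $n\ge l$. Then $W_{n+1}\asymp W_n$, and $W_n(I)\asymp W_n/W_l$ for cells with $|I|\asymp2^{-l}$.
\item If $B',B\in\B$ have large scales $l\le n$, then $Y(B',B)\le CW_n/W_l$. If $n\ge l+C$, then also $Y(B',B)\ge cW_n/W_l$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k_1<k_2$ be the times of the endpoints and $k_3$ that of the cut. Density gives $k_3\le C/|I|$. Definition \ref{comb} shows that $k_2-k_1$ and $k_3-k_2$ are at least $\beta/|I|-1$, and that the children have length at least $\beta/k_3$. Bridges are treated in the same way. The last assertion of point 1 holds because points of age at most $C2^n$ are $c2^{-n}$ apart.

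By Definition \ref{comb}, the translate $R^jI$ is still a cell if $1\le k_1+j<\beta/|I|$. These translates are $C|I|$-dense. Hence:
\begin{quote}
$(*)$ If $I,I'$ are small cells and $|I|\le c|I'|$, then $I'$ has a descendant with the same anchored copy as $I$, at depth at most $C\log(|I'|/|I|)$.
\end{quote}
Point 1 gives $W_{n+1}\asymp W_n$. Take two cells of lengths comparable to $2^{-l}$, and apply $(*)$ to the boundedly many maximal descendants of length at most $2^{-l-C}$ of each of them. This shows that their values $W_n(\cdot)$ are comparable. As $W_n/W_l$ is an average of such values, point 2 follows.

Each maximal descendant of $B'$ of length at most $2^{-n}$ contains at most $C$ descendants of scale $n$. By $(*)$, each maximal descendant of length at most $2^{-n+C}$ contains one with anchored copy $B$, at bounded depth. This gives point 3.
\end{proof}

\section{The asymptotics of the cross-ratios}

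A \emph{side} of $\theta_i$ is an open arc of length $2r_0$ with endpoint $\theta_i$. The representation $|f-v_i|=\phi^\ell$ extends, with the same regularity, from $U_i$ to the whole preimage of a side under $h$. There we use the coordinate $t=\log\phi$, which satisfies
\begin{equation}\label{dt}
|Dt(x)|=\frac1{\dist(x,U_i)}+O_f(1).
\end{equation}
An arc shorter than $r_0$ which contains no $\theta_i$ either lies in a side or stays at distance at least $r_0$ from all $\theta_i$.

\subsection{Real bounds}

\begin{prop}\label{real}
There is $c>0$ with the following properties. Call a bridge $B$ \emph{good} if both holes adjacent to $\hat B$ have length at least $c|\hat B|$.
\begin{enumerate}
\item For large $n$ and every closed arc $A$ with $|A|\le\delta_n$, there is $k\in[2q_{n+1},3q_{n+1})$ such that all bridges of $\Pa_k$ meeting $A$ are good. There are at most $C$ of them, and their lengths are at most $\delta_n$.
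\item For bounded combinatorics, all small bridges are good.
\end{enumerate}
Moreover $K_f$ has Lebesgue measure zero.
\end{prop}
\begin{proof}
For three adjacent intervals put
$$\chi(I_1,V,I_2)=\frac{|I_1|}{|I_1|+|V|}\cdot\frac{|I_2|}{|I_2|+|V|}.$$
We need two estimates on the action of $f$.

First, suppose that the image of $I_1\cup V\cup I_2$ under $h$ is shorter than $r_0$ and contains no $\theta_i$. Then $f$ multiplies $\chi$ by at most $\exp(C_f|V|)$. Indeed $f$ is a diffeomorphism $\psi$ with Lipschitz derivative, possibly followed by a power. The means of $D\psi$ on $I_j$ and on $I_j\cup V$ differ by at most $C_f|V|$. A power does not increase $\chi$, since its Schwarzian derivative is non-positive.

Second, suppose only that $V$ misses the interiors of the flat intervals. Then $f$ multiplies each factor of $\chi$ by at most $C_f$, and by at most $C$ if $V$ is small. This is clear if $|I_j|\ge|V|$. Otherwise it follows from $\sup_{I_j}Df\le C_f|f(V)|/|V|$. This inequality is a consequence of \eqref{power}, and it holds with $C$ for small $V$.

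For small $r$ let $J_r$ be a shortest interval with $|h(J_r)|=r$, and let $J_r'$ be the concentric interval three times as long. By minimality, $|J_r|\le2r$, and each component of $J_r'\setminus J_r$ has an image of length at most $r$ under $h$.

We claim that $B\in\Pa_k$ is good, for a constant depending on $N$, if $R^kB$ lies in the interior of $h(J_r)$ and the arcs $R^{-j}h(J_r')$, $0\le j\le k$, cover no point more than $N$ times.

Put $V_j=f^j(\hat B)$. For $j<k$ it misses the interiors of the flat intervals. Iterate the triple formed by $\hat B$ and its two holes. Each hole becomes a flat interval at some time $j<k$. At time $j+1$ we replace it by the component of $f^{-(k-j-1)}(J'_r)\setminus V_{j+1}$ on the same side. Just before this, its factor in $\chi$ is at least $c_f$, and at least $1/2$ if $V_j$ is small. So the replacement increases the factor by a bounded ratio. The first estimate applies to all but $dN$ steps, and $\sum_j|V_j|\le N$. The second applies to the remaining steps. At time $k$ we have $\chi\ge1/4$. This proves the claim, for now with a constant depending on $f$.

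For point 1 take $r=6\delta_n$. The bridges in question lie in the $\delta_n$-neighborhood of $A$, and some $k$ in the stated range maps this neighborhood into the interior of $h(J_r)$. For point 2, Lemma \ref{bc} shows that $B\in\Pa_k$ for at least $c/|B|$ consecutive values of $k$, all at most $C/|B|$. So we can take $r=C|B|$. In both cases $N\le C$.

Let $x$ lie in no hole. By point 1, $x\in\hat B_n$ for good bridges with $|B_n|\to0$. The shorter adjacent hole $G_n$ has $|G_n|\to0$ and lies within $C_f|G_n|$ of $x$. So $x$ is not a density point of $K_f$, and $K_f$ has measure zero.

It remains to make the constant independent of $f$. It suffices that $\sum_j|V_j|\to0$ as $r\to0$. Fix $p$. For $j<k-p$ the interval $V_j$ misses the interiors of the holes of age at most $p$. These terms add up to at most $N$ times the measure of the complement of those holes, which is small for large $p$. The last $p+1$ terms tend to zero because $|V_k|\le2r$ and $|V_{j+1}|\ge c_f|V_j|^L$.
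\end{proof}

In particular $h^{-1}(\xi)=G_\xi$ for $\xi\in\Orb$, all other fibers of $h$ are points, and $K_f$ is a Cantor set. For $\eta\in\Orb$ in a side, let $m(\eta)$ be the length of $t(G_\eta)$. If $B=[\xi,\eta]$ is a small good bridge contained in a side, then by \eqref{dt} the function $t$ has bounded distortion on a $c|\hat B|$-neighborhood of $\hat B$. Hence
\begin{equation}\label{tgood}
|t(\hat B)|\le C\min\{1,m(\xi),m(\eta)\}.
\end{equation}

\subsection{The linear equation}

An arc $J=[\xi,\eta]$ with $\xi,\eta\in\Orb$ and $0<|J|<r_0$ is \emph{admissible}. It is \emph{anchored} if an endpoint is some $\theta_i$, \emph{crossing} if its interior contains some $\theta_i$, and \emph{free} otherwise. Its Liouville mass is
\begin{equation}\label{nu}
\nu(J)=\int_{G_\xi}\int_{G_\eta}\frac{dy\,dx}{(y-x)^2}=\log\Big(1+\frac{\min\{|G_\xi|,|G_\eta|\}}{|\hat J|}\Big)+O(1).
\end{equation}
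The exact value is $-\log(1-\chi(G_\xi,\hat J,G_\eta))$, so good bridges have $\nu\ge c$. For disjoint intervals $X,X'$ we will use
\begin{equation}\label{box}
\int_X\int_{X'}\frac{dy\,dx}{(y-x)^2}\le\frac{\min\{|X|,|X'|\}}{\dist(X,X')}.
\end{equation}

Put $m(J)=m(\eta)$ if $J$ is anchored with endpoints $\theta_i$ and $\eta$, and $m(J)=0$ otherwise. If $J=[\xi,\eta]$ lies in a side with exponent $\ell$, put
$$\gamma(J)=\int_{t(G_\xi)}\int_{t(G_\eta)}\kappa(s-s')\,ds\,ds',\qquad
\kappa(u)=\frac1{4\sinh^2(u/2)}-\frac{\ell^2}{4\sinh^2(\ell u/2)},$$
and put $\gamma(J)=0$ otherwise. The kernel extends continuously to $0$ with value $(\ell^2-1)/12$. It satisfies $0\le\kappa(u)\le C\exp(-|u|)$, and it is positive if $\ell>1$. Therefore, for $\eta\in\Orb$ in a side,
\begin{equation}\label{gamma}
\sum_{J:\ \eta\in\partial J}\gamma(J)\le C\min\{1,m(\eta)\}.
\end{equation}
Functions on admissible arcs are also regarded as measures, and $\|\cdot\|_1$ is their total variation. Define a positive linear operator by
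$$T\one_J=\sum_{I\text{ child of }J}w(J,I)\,\one_{I^\flat}.$$
Then $T^k\one_J$ is the same sum over the descendants at depth $k$. Descendants of length at least a given number have bounded depth. So each iteration of $T$ below is finite on the arcs concerned.

A \emph{chain} is a maximal sequence $J,RJ,\dots,R^kJ$ of admissible arcs, all free except the last. The preimage under $R$ of an admissible arc is admissible and not anchored. Hence the chains partition the admissible arcs, and their first arcs are exactly those with some $R\theta_i$ in the interior. All arcs $J$ of a chain have the same image $T\one_J$. Let $\nu_0$ be the restriction of $\nu$ to the first arcs. Then
\begin{equation}\label{Tnu}
T\nu_0([\theta_i,\eta])=\frac1{\ell_i^+}\sum_{\xi\in\Orb\cap(R\eta-r_0,\,R\theta_i)}\nu([\xi,R\eta]),
\end{equation}
and symmetrically on the left of $\theta_i$.

\begin{prop}\label{linear}
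Let $f\in\W$. There are summable functions $e_1,e_2$ such that
\begin{equation}\label{chain}
\nu(J)=\sum_{j=0}^k(m+\gamma+e_1)(R^jJ),\qquad m=T\nu_0+e_2,
\end{equation}
where $R^kJ$ is the last arc of the chain of $J$. Consequently $e=Te_1+e_2$ is summable and
\begin{equation}\label{eq}
m=T(m+\gamma)+e.
\end{equation}
\end{prop}
\begin{proof}
Define $e_1=\nu$ on crossing arcs, $e_1=\nu-m$ on anchored arcs, and $e_1(J)=\nu(J)-\nu(RJ)-\gamma(J)$ on free arcs. This gives the first identity. We check that $e_1$ is summable.

For crossing arcs the integrand in \eqref{nu} is at most $\max_i|U_i|^{-2}$. For an anchored arc with other endpoint $\eta$, integration over $U_i$ and \eqref{dt} give $|e_1|\le C_f|G_\eta|$.

For free arcs we use that a diffeomorphism $\psi$ satisfies
$$\Big|\frac{D\psi(x)D\psi(y)}{(\psi(y)-\psi(x))^2}-\frac1{(y-x)^2}\Big|\le C_\psi|y-x|^{\varsigma-1}.$$
Here $\varsigma=0$ if $D\psi$ is Lipschitz, and $\varsigma>0$ if $D^2\psi$ is $\varsigma$-H\"older. If $J$ is not contained in a side, apply this to $f$. If it is, apply it to $\phi$, and note that in the coordinate $t$ the Liouville densities before and after the power differ by exactly $\kappa$. In case (b) the error is integrable. In case (a) its integral over pairs of distinct holes is at most $C_f\sum_G|G|(1+\log(1/|G|))$. By Proposition \ref{real}, the hole at which a small bridge $B$ splits has length at least $c|\hat B|$. So the holes of the $p$-th generation of splittings have total length at most $(1-c)^p$, and there are at most $C_f2^p$ of them. By concavity the sum converges.

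Finally, the holes $G_\xi$ in \eqref{Tnu} fill an interval $(x_0,v_i)$ up to measure zero, and $x_0$ is at distance at least $c_f$ from $G_{R\eta}$. So the sum in \eqref{Tnu} equals
$$\int_{G_{R\eta}}\Big(\frac1{y-v_i}-\frac1{y-x_0}\Big)dy=\ell_i^+m(\eta)+O_f(|G_{R\eta}|).$$
Thus $e_2$ is summable.
\end{proof}

Let $J'$ be the last arc of the chain of $J$, and let $I$ be a child of $J$. Since $\gamma\ge0$, \eqref{chain} gives
\begin{equation}\label{sandwich}
m(J')-o(1)\le\nu(J)\le L\,m(I^\flat)+o(1),
\end{equation}
where the errors are bounded and tend to zero with $|J|$. Let
$$\mu_n=m\{\delta_{n+1}<|J|\le\delta_n\}.$$
Recall that a compact set is \emph{uniformly perfect} if, for some $\epsilon>0$, it meets every set $\{y:\epsilon r\le|y-x|\le r\}$ with $x$ in the set and $r$ small.

\begin{cor}\label{dict}
The geometry is bounded if and only if $\mu_n$ is bounded. The set $K_f$ is uniformly perfect if and only if $\nu$ is bounded. The first property implies the second.
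\end{cor}
\begin{proof}
Up to a bounded term, $-\log\tau_{i,n+2}$ is the $m$-mass of levels $n$ and $n+1$ on the side of $\theta_i$ containing $\theta_i+q_n\rho$. This gives the first statement. Uniform perfectness fails exactly when there are pairs of holes both arbitrarily long compared with their distance. So the second statement follows from \eqref{nu}. The third follows from \eqref{sandwich}.
\end{proof}

\subsection{Asymptotics of the source term}

In this subsection and the next we assume (b), and all constants may depend on $f$. The first lemma controls the long passages caused by large partial quotients.

\begin{lem}\label{thick}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for large $l$,
$$\sum_{J\text{ of level }l}\min\{1,m(J)\}\le\epsilon\mu_l+C_\epsilon .$$
\end{lem}
\begin{proof}
Fix a side of $\theta_i$ and put $q=q_{l+1}$. Divide the set of points at distance in $(\delta_{l+1},\delta_l]$ from $\theta_i$ into half-open pieces of length $\delta_{l+1}$ and one shorter remainder. For a piece $D$ let $m(D)=\sum_{\eta\in D\cap\Orb}m(\eta)$, the length of $t(h^{-1}D)$. Proposition \ref{real} with $n=l+1$ covers $D$ by boundedly many good bridges, and none of them contains $\theta_i$. By \eqref{tgood},
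$$\sum_{\eta\in D\cap\Orb}\min\{1,m(\eta)\}\le C\min\{1,m(D)\}.$$
Discard the remainder and the at most $d$ pieces containing a point of age less than $q$. The other pieces form at most $d+1$ runs. Number a run $D_1,\dots,D_p$ so that $R^qD_k=D_{k+1}$, and put $m_k=m(D_k)$. It suffices to bound $\sum_k\min\{1,m_k\}$.

Let $k_*$ be the first index with $m_{k_*}\le2m_{k_*+1}$, or $k_*=p$ if there is none. The $m_k$ decrease geometrically up to $k_*$, so these indices contribute at most $C+C\log(1+\mu_l)$.

Suppose $k_*<p$. Let $X$ be the set of admissible arcs with endpoints in $D_k$ and $D_{k'}$, where $k_*\le k$ and $k+2\le k'\le p$. The arcs $R^jJ$, for $J\in X$ and $0\le j<q$, are free and pairwise distinct. The arcs of $X\setminus R^qX$ are those with $k=k_*$. In the coordinate $t$ the Liouville density is at most $C/(s-s')^2$. Hence
$$\gamma(X)-\|e_1\|_1\le\nu(X)-\nu(R^qX)\le\nu(X\setminus R^qX)\le C\,m_{k_*}/m_{k_*+1}\le C.$$

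Among the endpoints of the intervals $t(h^{-1}D_k)$, $k_*\le k\le p$, select $s_1<\dots<s_N$ as follows. Take $s_1$ to be the smallest, and $s_{j+1}$ the first one which is at least $s_j+1$. Then $\sum_{k\ge k_*}\min\{1,m_k\}\le2N$. Fix $A>1$. If $1<j<N-1$ and $s_{j+1}-s_j\le A$, the square $(s_j-1,s_j)\times(s_{j+1},s_{j+1}+1)$ contributes at least $\min_{[1,A+2]}\kappa>0$ to $\gamma(X)$. These squares are disjoint, so there are at most $C_A$ such $j$. At most $\mu_l/A$ indices have $s_{j+1}-s_j>A$. Thus $N\le C_A+3+\mu_l/A$, and we take $A$ large.
\end{proof}

\begin{lem}\label{gain}
If the geometry is bounded, then $\gamma\{4\delta_l\le|J|\le30\delta_l\}\ge c$ for large $l$.
\end{lem}
\begin{proof}
Take $J_r$ and $J_r'$ from the proof of Proposition \ref{real}, with $r=10\delta_l$. Let $I_1,I_2$ be the components of $J_r'\setminus J_r$. The Liouville mass of $I_1\times I_2$ is $\log(4/3)$. So the admissible arcs from $h(I_1)$ to $h(I_2)$ have at least this $\nu$-mass. Their lengths lie in $[10\delta_l,30\delta_l]$. A chain of arcs of such a length has at most $q_{l+1}$ members, so at most $11$ of them have their left endpoint in $h(I_1)$. By \eqref{chain},
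$$\nu_0\{10\delta_l\le|J|\le30\delta_l\}\ge\tfrac1{11}\log\tfrac43-o(1).$$
The longer child of an arc has at least half its length. Using \eqref{chain} again, $m\{5\delta_l\le|J|\le30\delta_l\}\ge c$.

Hence, on some side, the points at distance between $5\delta_l$ and $30\delta_l$ from $\theta_i$ correspond to a $t$-interval of length at least $c$. Pair it with the top unit interval of the half-line of values of $t$ corresponding to distances at most $\delta_l$. Since $\mu_n$ is bounded, the two intervals lie within a bounded range, on which $\kappa\ge c$. The corresponding arcs have lengths in $[4\delta_l,30\delta_l]$.
\end{proof}

\subsection{Asymptotics of the weights}

Let $E$ be a set of positive numbers bounded away from zero. Let $Y_E(J)$ be the total weight of the proper descendants of $J$ with length in $E$, and put
$$y_l(E)=\inf\{Y_E(J):\ J\text{ any arc with }4\delta_l\le|J|\le30\delta_l\}.$$
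A cell is \emph{$l$-regular} if its length is at most $\delta_l$ and its endpoints have times at most $2q_{l+1}$. An arc longer than $\delta_l$ is cut by time $2q_{l+1}$. So if a cell is longer than $\delta_l$, its maximal descendants of length at most $\delta_l$ are $l$-regular.

Let $\lambda=\max1/\ell_i^\pm<1$. The descendants of an arc which contain a given point and have depth at least $k$ have total weight at most $C\lambda^k$.

\begin{lem}\label{compare}
Let $l$ be large.
\begin{enumerate}
\item If $I$ is $l$-regular and its proper descendants with length in $E$ have depth at least $k$, then $Y_E(I)\le Cy_l(E)+C\lambda^k$.
\item If $|J|\le30\delta_l$, then $Y_E(J)\le C+C\sup_{l'\ge l}y_{l'}(E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a cut point $z$ a \emph{record} of the cell $[x,y]$ if either $z\le x$ and $z$ precedes all cut points of $(z,y)$, or $z\ge y$ and $z$ precedes all cut points of $(x,z)$. The cuts on the path from an arc to a descendant cell are exactly the records of that cell in the interior of the arc.

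Let $4\delta_l\le|J|\le30\delta_l$, and choose $0\le j<q_{l+1}$ with $R^jI$ in the interior of $J$. The interior of $I$ contains at most $d$ points $\theta_i+p\rho$ with $-j<p\le0$. The descendants containing one of them contribute at most $C\lambda^k$ to $Y_E(I)$. For any other descendant $I'$, the arc $R^jI'$ is a cell, and hence a descendant of $J$.

The endpoints of $R^jI$ have times less than $3q_{l+1}$. So each record of $R^jI'$ with time at least $3q_{l+1}$ lies in the interior of $R^jI$, and it is the translate of a record of $I'$. The arc $J$ contains at most $C$ earlier cut points. As all factors are at most one, $w(J,R^jI')\ge c\,w(I,I')$. Summing over $I'$ gives point 1.

Now let $I$ be any cell of level $l'\ge l$. A cut point of time greater than $q_{l'+1}$ is at distance $\delta_{l'+1}$ from an earlier one, so it cannot produce two children of level $l'$. The interior of $I$ contains at most $d$ other cut points. Hence $I$ has at most $d+1$ descendants of level $l'$ at each depth, and their total weight is bounded. Their children of higher level are $(l'+1)$-regular. By point 1, $Y_E(I)\le C+Cy_{l'+1}(E)$.

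Finally let $|J|\le30\delta_l$. At most $C$ descendants of $J$ are longer than $\delta_l$, and those containing an endpoint of $J$ have bounded total weight. Any child of these arcs which is of neither kind is a cell of level at least $l$. Point 2 follows.
\end{proof}

\begin{prop}\label{lower}
If the geometry is bounded, there are $n_0$ and $C$ such that, for all $E$,
$$\sum_{l\ge n_0}y_l(E)\le C+C\,m\{|J|\in E\}.$$
\end{prop}
\begin{proof}
Let $S=\{|J|\le30\delta_{n_0}\}$. By \eqref{eq}, $m\one_S\ge T(m\one_S+\gamma\one_S)+e\one_S$. Iterating,
$$m\{|J|\in E\}\ge\sum_{J\in S}\gamma(J)Y_E(J)-\sum_{J\in S}|e(J)|\,(1+Y_E(J)).$$
Each number lies in boundedly many of the intervals $[4\delta_l,30\delta_l]$. By Lemma \ref{gain}, the first sum is at least $c\sum_{l\ge n_0}y_l(E)$, which is finite. By Lemma \ref{compare}, the second is at most $C\|e\one_S\|_1(1+\sum_{l\ge n_0}y_l(E))$. Since $\|e\one_S\|_1\to0$ as $n_0\to\infty$, the statement follows.
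\end{proof}

\section{Statement and Proofs of the Main Theorems}

\subsection{The transition}

\begin{theo}\label{main}
For $f\in\W$ the following are equivalent.
\begin{enumerate}
\item The geometry is bounded.
\item $K_f$ is uniformly perfect.
\item The orbits of the $\theta_i$ are separated and $\Lambda<1$.
\end{enumerate}
\end{theo}

We prove the theorem here in case (b), with constants depending on $f$. Case (a) is proved in Subsection \ref{bounded}. When the orbits are separated, we enlarge $b$ so that, for all $p\ge1$, we have $q_{p+b}\ge3q_{p+1}$, $2\delta_{p+b}<\delta_p$, and
\begin{equation}\label{sep}
\|\theta_i-\theta_j+k\rho\|>\delta_{p+b}\qquad\text{if }|k|\le3q_{p+1}\text{ and }(i,k)\ne(j,0).
\end{equation}

\begin{proof}[Proof that 1 and 2 are equivalent]
One implication is in Corollary \ref{dict}. If $K_f$ is uniformly perfect, then $\nu$ is bounded, so $m\le A$ on all arcs for some $A\ge1$. Lemma \ref{thick} gives $\mu_l\le A(\epsilon\mu_l+C_\epsilon)$. Take $\epsilon=1/(2A)$.
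\end{proof}

\begin{proof}[Proof that 1 implies 3]
Suppose that $\|\theta_i-\theta_j+k\rho\|\le\delta_{n+p}$ with $i\ne j$, $|k|\le q_n$ and $n\ge n_0$. We bound $p$. Let $E$ be the set of non-zero numbers $\|\theta_{i'}-\theta_{j'}+k'\rho\|\le\delta_{n+p}$ with $0\le k'<2q_{n+p}$. It has at most $6d^2$ elements, so $m\{|J|\in E\}\le C$.

Let $n\le l<n+p$ and $4\delta_l\le|J|\le30\delta_l$. The interior of $J$ contains two cut points of times at most $2q_{l+1}$ at distance $\|\theta_i-\theta_j+k\rho\|$. Perform the boundedly many cuts of $J$ up to time $2q_{l+1}$. A piece between these two points has length in $E$ and weight at least $c$. So $y_l(E)\ge c$, and Proposition \ref{lower} gives $p\le C$. The orbits are therefore separated.

Write $Y_n$ and $y_{l,n}$ for $Y_E$ and $y_l(E)$ with $E=(\delta_{n+1},\delta_n]$. Proposition \ref{lower} and Lemma \ref{compare} give
\begin{equation}\label{uniform}
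\sum_{l\ge n_0}y_{l,n}\le C,\qquad Y_n(I)\le C\quad\text{if }|I|\le\delta_{n_0}.
\end{equation}
By \eqref{sep}, an $l$-regular cell has level less than $l+b$, and the level increases by at most $b$ from a cell to its children.

Let $I$ be a cell of level $j\ge n_0$, and let $j<l\le n-b$. Its maximal descendants of length at most $\delta_l$ are $l$-regular, and by \eqref{uniform} their total weight is at most $Cb$. Point 1 of Lemma \ref{compare} gives
$$Y_n(I)\le Cy_{l,n}+C\lambda^{(n-l)/b}.$$
Summing over $l$, we obtain $(n-b-j)Y_n(I)\le C$. So there is $p$, independent of $I$, such that the maximal descendants of length at most $\delta_{j+p}$ have total weight at most $1/2$. The longer descendants have total weight at most $Cp$. By iteration, all descendants together have weight at most $2Cp$. Lemma \ref{total} gives $\Lambda<1$.
\end{proof}

\begin{proof}[Proof that 3 implies 1]
The descendants of an arc containing one of its endpoints have bounded total weight, and all other descendants are cells. By Lemma \ref{total}, the operator $\sum_{k\ge0}T^k$ is bounded for $\|\cdot\|_1$.

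Fix a large $n$. The age of an anchored arc is the larger of the ages of its endpoints. Let $F(a)$ be the $m$-mass of the anchored arcs of age at least $q_a$ and length greater than $\delta_n$. It is finite. Put $a_j=a+jb$. We show that, for $a$ large and $a_6\le n$,
\begin{equation}\label{fill}
F(a)\le C_1\Delta+C_1(n-a),\qquad\Delta=F(a)-F(a_6),
\end{equation}
with $C_1>1$ independent of $a$ and $n$. By \eqref{sep}, an admissible arc of length at most $\delta_{a_1}$ has an endpoint of age at least $q_a$. Write $F(a)=F_1+F_2$, where $F_1$ comes from the arcs longer than $\delta_{a_4}$, and $F_2=m(S)$ with $S=\{\delta_n<|J|\le\delta_{a_4}\}$.

\emph{Step 1: $F_1\le C\Delta+C$.} Arcs of age less than $q_{a_6}$ contribute at most $\Delta$, and arcs of length at least $r_0/2$ contribute at most $C$. Let $\eta$ be the endpoint other than $\theta_i$ of a remaining arc. Proposition \ref{real}, with index $a_5$, puts $\eta$ in the interior of a good bridge $B$ with $|B|\le\delta_{a_5}$ and endpoints of ages less than $3q_{a_5+1}\le q_{a_6}$. Both endpoints are farther than $\delta_n$ from $\theta_i$, and one has age at least $q_a$. That endpoint is counted in $\Delta$. By \eqref{tgood}, its mass bounds the total mass of the interior points of $B$, up to a constant. A point is an endpoint of at most $C$ such bridges, and the claim follows.

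\emph{Step 2: the source.} Let $J$ lie in a side, with $\delta_n<|J|\le\delta_{a_2}$. If its endpoint farther from $\theta_i$ is within $\delta_{a_1}$ of $\theta_i$, apply \eqref{gamma} to that endpoint and then use Lemma \ref{thick}. Otherwise both endpoints are farther than $\delta_{a_4}$ from $\theta_i$, and we apply \eqref{gamma} to one of age at least $q_a$. Altogether,
$$\gamma\{\delta_n<|J|\le\delta_{a_2}\}\le C\epsilon F(a)+C_\epsilon(n-a)+CF_1+C.$$

\emph{Step 3: the arcs longer than $\delta_{a_2}$ contribute at most $C$ to the mass of $T(m+\gamma)$ on $S$.} By \eqref{chain}, it suffices to bound the $\nu$-mass of the arcs longer than $\delta_{a_2}$ which contain some $R\theta_i$ and have an endpoint $\eta$ within $\delta_{a_4}$ of it. Proposition \ref{real}, with index $a_3$, gives a good bridge $B\ni R\theta_i$ with $|B|\le\delta_{a_3}$. By \eqref{sep}, its endpoints are farther than $\delta_{a_4}$ from $R\theta_i$. So $G_\eta\subset\hat B$, while the other endpoint of the arc lies outside $B$. The two holes are thus separated by a hole adjacent to $\hat B$, and \eqref{box} bounds the total mass by $C$.

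Now restrict \eqref{eq} to $S$ and write it as $m\one_S=\one_ST(m\one_S)+g$. We have $\|T\|\le2$ and $m\{\delta_{a_4}<|J|\le\delta_{a_2}\}\le F_1$. Hence Steps 2 and 3 give
$$F_2\le C\|g\|_1\le CF_1+C\epsilon F(a)+C_\epsilon(n-a).$$
With Step 1 and a small $\epsilon$, this proves \eqref{fill}.

Take a fixed large $a=a_*$. Then $\Delta$ is bounded by the mass of finitely many arcs, independently of $n$. So \eqref{fill} gives $F(a_*)\le Cn$. It also gives
$$F(a+6b)\le(1-1/C_1)F(a)+(n-a).$$
Iterate this from $a_*$ up to the last $a\le n-6b$ in the progression. We obtain $F(a)\le C$, with $C$ independent of $n$. Since $\mu_{n-1}\le F(a)$, the geometry is bounded.
\end{proof}

\subsection{Scaling ratios and Hausdorff dimension}\label{bounded}

We now assume bounded combinatorics and allow all exponents $\ell_i^\pm\ge1$. Constants follow the standing notation again. The numbers $M_n$ of \eqref{MS} satisfy $M_n\ge1$, and $M_{n+1}\asymp M_n$ for large $n$.

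\begin{theo}\label{dimension}
Let $f\in\W$ have bounded combinatorics. Every bridge $B$ of large scale $n$ satisfies
$$\nu(B)\asymp M_n,\qquad\log\frac1{|\hat B|}\asymp\Sigma_n,$$
where the constants may also depend on $f$ if $\sum_l1/W_l<\infty$. In all cases, with constants depending only on $d$, $L$ and $\beta$,
$$\dim_HK_f\asymp\liminf_{n\to\infty}n/\Sigma_n .$$
\end{theo}
\begin{proof}
A chain containing a bridge consists of bridges, and its last arc lies in $\B$. On $\B$ define $z=m-T(m\one_\B)$. By \eqref{eq} and by iteration,
\begin{equation}\label{z}
z\ge T\gamma+e,\qquad m(B)=\sum_{B'\in\B}z(B')Y(B',B).
\end{equation}
On each side the small anchored bridges form a sequence $B_0\supset B_1\supset\cdots$, where $B_j$ splits into $B_{j+1}$ and a free bridge $B_j'$. All of them are good, so $m(B_j)\ge c$.

\emph{Step 1: the sum of $\gamma$ over the chain of a small bridge $P$ is at most $C$.} By Lemma \ref{bc} and \eqref{gamma}, it suffices to bound $\sum\min\{1,m(\zeta)\}$ over the points $\zeta$ of a side with age comparable to $1/|P|$. The points outside $B_0$ contribute $o(1)$. Boundedly many of the others are endpoints of some $B_j$. The rest lie in bridges $B_j'$ with $|B_j|\ge c|P|$, and they appear after at least $c\log(|B_j|/|P|)-C$ generations of splittings. Each splitting removes a definite proportion of the length. So their holes occupy at most a proportion $C(|P|/|B_j|)^c$ of $\hat B_j'$. On $\hat B'_j$ we have $|Dt|\le C/|\hat B_j'|$, and the sum over $j$ is geometric.

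\emph{Step 2: $z(B)\le C$ for small $B\in\B$.} Say $B=[\theta_i,\eta]$. Let $P$ be the bridge which splits at $R\eta$, so that $|P|\le C|B|$. Let $P_0\supset P_1\supset\cdots$, with $P_j=[\xi_j,R\eta]$, be the bridges with right endpoint $R\eta$ obtained from $P$ by splitting. Those containing $R\theta_i$ are $P_0,\dots,P_{p-1}$, where $p\le C$.

Consider the sum in \eqref{Tnu}. By \eqref{box}, the points $\xi$ to the left of $\xi_0$ contribute at most $|\hat P|/|G_{\xi_0}|\le C$. The points inside the bridge $P_j'=[\xi_j,\xi_{j+1}]$, $j<p$, contribute at most $|\hat P_j'|/|G_{\xi_{j+1}}|\le C$. The remaining terms are the $\nu(P_j)$ with $j<p$. By \eqref{chain} and Step 1, their sum is at most $\ell_i^+T(m\one_\B)(B)+C$. This proves the claim. With \eqref{z} and Lemma \ref{bc} we get, for $B\in\B$ of large scale $n$,
$$m(B)\le CM_n+C_fW_n.$$

\emph{Step 3: the lower bound.} Fix a small $B_*\in\B$, of scale $l_0$, and let $S$ be the set of anchored bridges not longer than $B_*$. On $S$ put $z'=m-T(m\one_S)$. Then $z'\ge z$ and $z'(B_*)=m(B_*)\ge c$, and for $B\in S$,
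$$m(B)=\sum_{B'\in S}z'(B')Y(B',B).$$
By Lemma \ref{bc}, the terms coming from $e$ add up in absolute value to at most $C\|e\one_S\|_1\sum_{l=l_0}^nW_n/W_l$. The factor $\|e\one_S\|_1$ is small for large $l_0$.

Suppose that some side has exponent at least $3/2$. On that side the holes at the ends of $\hat B_j'$ have $t$-length at least $c$, and $|t(\hat B_j')|\le C$. Hence $\gamma(B_j')\ge c$. So every $C$ consecutive large scales contain an anchored bridge with $T\gamma\ge c$. For $l_0$ large and $n\ge l_0+C$, Lemma \ref{bc} gives
$$m(B)\ge c\sum_{l=l_0}^nW_n/W_l.$$
If all exponents are less than $3/2$, each cut multiplies the weight of the arc being cut by at least $4/3$. Then $\sum_{l\ge l_0}1/W_l\le C/W_{l_0}$, and the term of $B_*$ alone gives the same bound.

Thus $m(B)\asymp M_n$ for $B\in\B$ of large scale $n$. If $\sum1/W_l=\infty$, then $W_n=o(M_n)$, and the constants do not depend on $f$. By \eqref{sandwich}, $\nu(B)\asymp M_n$ for all bridges of large scale $n$.

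\emph{Step 4: lengths and dimension.} Let $B$ be one of the two pieces of a small bridge $P$. Both holes adjacent to $\hat B$ have length at least $c|\hat P|$, and one of them lies in $\hat P$. By \eqref{nu}, $\log(|\hat P|/|\hat B|)=\nu(B)+O(1)$. Both quantities are at least $c$, so
\begin{equation}\label{ratio}
\log(|\hat P|/|\hat B|)\asymp\nu(B).
\end{equation}
Summing over the ancestors of $B$ gives $\log(1/|\hat B|)\asymp\Sigma_n$.

The maximal bridges of length at most $2^{-n}$ give a cover of $K_f$ by at most $C2^n$ intervals of length at most $\exp(-c\Sigma_n)$. This is the upper bound for the dimension. Conversely, let $0<s<\liminf n/\Sigma_n$. An interval $X$ with $|h(X)|\ge3\cdot2^{-n}$ contains one of these intervals, so $|X|\ge\exp(-Cn/s)$ for large $n$. Thus $h$ is H\"older with exponent $cs$. Since $h(K_f)$ is the whole circle, $\dim_HK_f\ge cs$. If $\sum1/W_l<\infty$, then $M_n\to\infty$ and both sides of the dimension formula vanish, so the constants play no role.
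\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (a)]
By Corollary \ref{dict}, bounded geometry implies that $K_f$ is uniformly perfect. This in turn implies that $M_n$ is bounded, by Theorem \ref{dimension}. If $M_n$ is bounded, so are the ratios $|\hat B_j|/|\hat B_{j+1}|$, by \eqref{ratio}. Since $\delta_n/\delta_{n+1}$ is bounded and $|B_{j+1}|\le(1-c)|B_j|$, the sequence $\mu_n$ is then bounded. So 1 and 2 are both equivalent to the boundedness of $M_n$.

For a positive sequence, each of the conditions
$$\sup_n\sum_{l\le n}W_n/W_l<\infty,\qquad\sup_l\sum_{n\ge l}W_n/W_l<\infty$$
is equivalent to the exponential decay of $W_n/W_l$ in $n-l$. Indeed, the first makes the partial sums of $1/W_l$ grow geometrically, and the second makes the tails of $\sum W_n$ decrease geometrically. By Lemmas \ref{bc} and \ref{total}, the second condition means $\Lambda<1$. Separation holds automatically.
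\end{proof}

\subsection{One and two flat intervals}

For $d=1$ let $\alpha_n$ be the classical scaling ratio
$$\alpha_n=\frac{\dist(U_1,f^{-q_n}U_1)}{\dist(U_1,f^{-q_n}U_1)+|f^{-q_n}U_1|}.$$

\begin{cor}\label{one}
Let $f\in\W$ have bounded combinatorics, and suppose that all $\sigma_i$ equal $\sigma$. Then $\Lambda=\sigma$ and
$$\dim_HK_f\asymp\max\{0,1-\sigma\}.$$
If $d=1$ and $n$ is large, then $\log(1/\alpha_n)$ is comparable to $1/(1-\sigma)$ for $\sigma<1$, is comparable to $n$ for $\sigma=1$, and grows exponentially for $\sigma>1$.
\end{cor}
\begin{proof}
After division by $\sigma$, the two factors of each cut add up to one. So $Z_k=\sigma^k$, and $W_n(I)$ is an average of $\sigma^{\text{depth}}$ over the descendants which define it. By Lemma \ref{bc}, $W_n/W_l$ lies, up to bounded factors, between $\sigma^{c(n-l)}$ and $\sigma^{C(n-l)}$. Hence for large $n$ we have $M_n\asymp1/(1-\sigma)$, $M_n\asymp n$, or exponential growth, in the three cases. The arc between $\theta_1$ and $\theta_1-q_n\rho$ is a bridge of scale comparable to $n$, and its mass is $\nu=\log(1/\alpha_n)+o(1)$. Apply Theorem \ref{dimension}.
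\end{proof}

\begin{theo}\label{two}
Let $d=2$, $\ell_i^\pm=\ell_i$, $\theta_2-\theta_1=\omega$ and $\rho=2\omega \bmod 1$.
\begin{enumerate}
\item If $\omega=1/\sqrt2$, then $\Lambda=2/\sqrt{\ell_1\ell_2}$.
\item If $\omega=(\sqrt2-1)/2$, then $\Lambda=1/\ell_1+1/\ell_2$.
\item For $\ell_1=3/2$ and $\ell_2=3$ there is $\omega$ of bounded type for which the geometry is degenerate and $\dim_HK_f>0$.
\end{enumerate}
\end{theo}
Such maps exist by Remark \ref{exist}. Their combinatorics is bounded because $\omega$ is of bounded type. Together with Theorem \ref{main}, this gives Theorem C.
\begin{proof}
Take $\theta_1=0$. The cut points, in order, are $j\omega$ for $j\ge2$, and the type is given by the parity of $j$. Let $Q_p$ be the denominators of the convergents of $\omega$.

Consider a small cell with endpoints $j_1\omega$ and $j_2\omega$, $j_1<j_2$, which is cut at $(j_2+Q)\omega$. If $0<k<Q$ and $\|k\omega\|<\|Q\omega\|$, then $(j_1+k)\omega$ or $(j_2+k)\omega$ lies in the interior of the cell, which is impossible. So $Q$ is some $Q_p$. The displacement $Q_p\omega$ points from the later endpoint into the cell. Hence $p$ is odd for a left child and even for a right child.

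For $\omega=1/\sqrt2=[0;1,2,2,\dots]$ all $Q_p$ are odd. The types then alternate along every path, and the total weight is multiplied by $\sigma_1\sigma_2$ every two generations. This proves point 1.

For $\omega=(\sqrt2-1)/2=[0;4,1,4,1,\dots]$ the parities of the $Q_p$ alternate. The two children of a small cell are then cut by points of different types. Put $\psi(I)=1/\ell_i$ if $I$ is cut by a point of type $i$. Then
$$\sum_{I'\text{ child of }I}w(I,I')\psi(I')=(1/\ell_1+1/\ell_2)\,\psi(I),$$
which proves point 2.

For point 3 we use partial quotients $1$ and $2$. A quotient $2$ preserves each of the two parity patterns, and a suitably placed quotient $1$ switches between them. Choose $\omega$ so that, for $k=1,2,\dots$, a stretch of $k^2+O(1)$ odd denominators is followed by a stretch of $k+O(1)$ denominators of alternating parity. By Lemma \ref{bc}, a cell whose cut uses $Q_p$ has length comparable to $1/Q_p$. Here $\sigma_1\sigma_2=8/9$ and $1/\ell_1+1/\ell_2=1$. So $W_n$ decays exponentially on a range of scales of size comparable to $k^2$. It is then constant, up to a bounded factor, on a range of size comparable to $k$. For $n<n'$ we have
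$$M_{n'}=M_n\frac{W_{n'}}{W_n}+\sum_{n<l\le n'}\frac{W_{n'}}{W_l}.$$
By induction, $M_n$ is bounded at the ends of the decaying ranges, and it is comparable to $k$ at the end of the $k$-th constant range. Thus $M_n$ is unbounded and the geometry is degenerate. The two ranges of index $k$ add only $O(k^2)$ to $\Sigma_n$. Hence $\Sigma_n=O(n)$, and $\dim_HK_f>0$ by Theorem \ref{dimension}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} F. Bonahon, The geometry of Teichm\"uller space via geodesic currents, \emph{Invent. Math.} 92 (1988), 139--162.
\bibitem{DH} A. Douady and J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.
\bibitem{G} J. Graczyk, Dynamics of circle maps with flat spots, \emph{Fund. Math.} 209 (2010), 267--290.
\bibitem{GJSTV} J. Graczyk, L. B. Jonker, G. \'Swi\k{a}tek, F. M. Tangerman and J. J. P. Veerman, Differentiable circle maps with a flat interval, \emph{Comm. Math. Phys.} 173 (1995), 599--622.
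\bibitem{JV} P. J\"arvi and M. Vuorinen, Uniformly perfect sets and quasiregular mappings, \emph{J. London Math. Soc.} 54 (1996), 515--529.
\bibitem{MSMM} M. Martens, S. van Strien, W. de Melo and P. Mendes, On Cherry flows, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 531--554.
\bibitem{P1} L. Palmisano, A phase transition for circle maps and Cherry flows, \emph{Comm. Math. Phys.} 321 (2013), 135--155.
\bibitem{P2} L. Palmisano, Unbounded regime for circle maps with a flat interval, arXiv:1403.7794.
\bibitem{PT} L. Palmisano and B. Tangue, A phase transition for circle maps with a flat spot and different critical exponents, arXiv:1907.10909.
\bibitem{S} G. \'Swi\k{a}tek, Rational rotation numbers for maps of the circle, \emph{Comm. Math. Phys.} 119 (1988), 109--128.
\bibitem{T} B. Tangue Ndawa, Cherry maps with different critical exponents: bifurcation of geometry, arXiv:2107.06105.
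\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971), 299--308.
\end{thebibliography}
\end{document}
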